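\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Singular Boundaries of Lacunary Hardy Spaces]{Singular Boundary Representations of Lacunary Subspaces of the Hardy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $\Lambda$ of nonnegative integers, we ask whether the norm of the subspace of the Hardy space with frequencies in $\Lambda$ can be recovered, up to equivalence, by integrating boundary values against a singular measure. We show that the density at which this ceases to be automatic is logarithmic. If $\Lambda$ has $O(N/(\log N)^a)$ points in every interval of length $N$ and $a>1$, then $\Lambda$ extends to the frequency set of a nearly orthonormal Riesz basis of exponentials for a singular measure. For each $a<1/\log 2-1$, on the other hand, there is such a set whose Hardy space has boundary values, even in the sense of convergence in measure, only for absolutely continuous measures. For every $\Lambda$ we also determine the least Hausdorff dimension and the least packing dimension of a representing measure.
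\end{abstract}
\maketitle

\section{Introduction}

Two boundary value theorems stand behind this paper. By Fatou's theorem, the norm of a function in the Hardy space $H^2$ is recovered from its boundary values and Lebesgue measure. By the work of Jorgensen and Pedersen \cite{JP98} and of Dutkay and Jorgensen \cite{DJ11}, a far smaller boundary suffices for certain power series with gaps: if all the exponents have only the digits $0$ and $1$ in base four, then the norm is recovered from a Cantor measure of dimension $\frac12$. That example rests on an exact arithmetic relation between the exponents and the measure. Our subject is how much of the phenomenon is caused by the gaps alone.

Herr, Jorgensen and Weber \cite{HJW16} placed both theorems in the setting of positive matrices and posed two problems: to find the kernels represented by a given measure, and to find the measures representing a given kernel. Using the Kaczmarz algorithm, they attached many kernels to every singular probability measure. In the other direction, they found singular measures for each closed subspace of $H^2$ that lies in a proper backward shift invariant subspace. This leaves out the lacunary subspaces that motivated the theory, because the backward shifts of infinitely many monomials span $H^2$. We take up the second problem for these subspaces.

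For an infinite set $\Lambda\subset\N_0$, let
$$H^2_\Lambda=\left\{\sum_{\lambda\in\Lambda}c_\lambda z^\lambda~\middle|~\sum_{\lambda\in\Lambda}|c_\lambda|^2<\infty\right\},$$
with the norm of $H^2$. These are exactly the infinite-dimensional closed subspaces of $H^2$ that are invariant under rotations.

\begin{remark}
We identify the circle with $\T=\mathbb{R}/\Z$, and write $m$ for Lebesgue measure, $|x|_\T$ for the distance from $x$ to $0$, and $e_n(x)=e^{2\pi inx}$. Measures are finite Borel measures, positive unless they are called real. Norms and inner products of functions are those of $L^2(m)$, or of $H^2$, unless a subscript indicates otherwise. An \emph{interval} $I$ is a finite set of consecutive integers, and its length $|I|$ is its cardinality. Polynomials on $\T$ are trigonometric polynomials, and the spectrum of a polynomial is the set of its frequencies. For $A\subset\Z$, $P_A$ is the orthogonal projection of $L^2(m)$ onto the closed span of $\{e_n\}_{n\in A}$. Bounded functions are identified with multiplication operators. Logarithms are natural.
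\end{remark}

\begin{definition}[\cite{HJW16}]
An analytic function $f$ on the disc has the $L^2(\mu)$-boundary function $f^\ast$ if $f(re^{2\pi ix})\to f^\ast(x)$ in $L^2(\mu)$ as $r\to1^-$. For a positive matrix (a positive semidefinite kernel) $K$ on the disc, $\mathcal{M}(K)$ consists of the measures $\mu$ for which every $K_z$ has an $L^2(\mu)$-boundary function and $K_z(w)=\langle K_z^\ast,K_w^\ast\rangle_\mu$.
\end{definition}

\begin{definition}
A measure $\mu$ \emph{represents} $H^2_\Lambda$, with bounds $0<A\leq B<\infty$, if every $f\in H^2_\Lambda$ has an $L^2(\mu)$-boundary function and
$$A\|f\|^2\leq\|f^\ast\|_\mu^2\leq B\|f\|^2.$$
\end{definition}

If $\mu$ represents $H^2_\Lambda$, then $\mu\in\mathcal{M}(K)$, where $K$ is the reproducing kernel of $H^2_\Lambda$ for the equivalent norm $\|f^\ast\|_\mu$. A change of norm, which is also made in \cite[Section 3]{HJW16}, cannot be avoided here. It was shown in \cite{HJW17} that a probability measure represents $H^2_\Lambda$ isometrically if and only if $\widehat\mu$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. Thus even for the thin set $\Gamma_3$ of integers with digits $0$ and $1$ in base three, whose difference set is $\Z$, only Lebesgue measure does so. Matrix identities that test whether a given measure lies in $\mathcal{M}(K)$ appear in \cite{HJW17,HJW18}; our question is whether a singular one exists.

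\begin{definition}
A sequence $\{x_n\}$ in a Hilbert space is a Bessel sequence with bound $B$ if $\|\sum c_nx_n\|^2\leq B\sum|c_n|^2$ for all finite sums or, equivalently, if $\sum|\langle g,x_n\rangle|^2\leq B\|g\|^2$ for all $g$. It is a Riesz sequence if in addition $\|\sum c_nx_n\|^2\geq A\sum|c_n|^2$ for some $A>0$. A complete Riesz sequence is a Riesz basis, and then also $\sum|\langle g,x_n\rangle|^2\geq A\|g\|^2$ for all $g$.
\end{definition}

\begin{definition}
The counting functions of $\Lambda$ are
$$\varphi(N)=\max_{|I|=N}|\Lambda\cap I|,\qquad\varphi_\infty(N)=\limsup_{t\to\infty}|\Lambda\cap[t,t+N)|.$$
Clearly $1\leq\varphi_\infty\leq\varphi$. Since $\varphi$ is subadditive, $\varphi(N)/N$ converges to its infimum, the upper Beurling density of $\Lambda$.
\end{definition}

Most work on exponentials in $L^2(\mu)$ starts from the measure. The ternary Cantor measure, for example, is now known to have no Fourier frame \cite{DLT26,FSW26}. On the side of the frequencies there are necessary conditions: the growth of $\varphi$ for a Bessel sequence is limited by the dimension of the measure \cite{DHSW11,Lev18,Shi20}. Similarly, a singular measure can represent $H^2_\Lambda$ only if $\Lambda$ has upper Beurling density zero (see Lemma \ref{L:arc}). We will show that density zero is not sufficient, that a logarithmic strengthening of it is, and that the dimension bounds are attained for every $\Lambda$.

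Theorem \ref{T:yes} shows that if $\varphi(N)=O(N/(\log N)^a)$ for some $a>1$, then a singular measure $\mu$ represents $H^2_\Lambda$ with bounds as close to $1$ as we wish. Moreover, after $\Lambda$ is enlarged, the boundary map is onto $L^2(\mu)$. So the frequency set of a Riesz basis for a singular measure can contain any prescribed set of this sparseness, whatever its arithmetic. The proof combines a restricted isometry estimate with a Riesz product whose factors are adapted to the vectors that remain to be spanned.

Theorem \ref{T:no} shows that for every $0<a<1/\log2-1=0.4426\ldots$ there is a set with $\varphi(N)=O(N/(\log N)^a)$ for which Fatou's theorem admits no improvement at all. For every measure $\mu$ that is not absolutely continuous, some $f\in H^2_\Lambda$ fails to have boundary values even in $\mu$-measure. The proof uses Hilbert cubes in the level sets of $\mu$. Together the two theorems place the critical density at a power of $1/\log N$. We do not determine the exact power.

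Finally, Theorem \ref{T:dim} shows that for every $\Lambda$ the least Hausdorff dimension and the least packing dimension of a set carrying a representing measure are the lower and upper limits of $\log\varphi(N)/\log N$.

\section{Lacunary Spaces That Have a Singular Boundary}

We begin by translating the problem into the language of exponential systems.

\begin{proposition}\label{P:dict}
Every $f\in H^2_\Lambda$ has an $L^2(\mu)$-boundary function if and only if $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Bessel sequence in $L^2(\mu)$. The measure $\mu$ represents $H^2_\Lambda$ with bounds $A,B$ if and only if $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz sequence with these bounds. In that case, let $\{g_\lambda\}$ be the biorthogonal sequence in its closed span. Then
$$K_z(w)=\sum_{\lambda,\lambda'\in\Lambda}\langle g_\lambda,g_{\lambda'}\rangle_\mu\,\overline{z}^{\lambda}w^{\lambda'}$$
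is the reproducing kernel of $H^2_\Lambda$ for the norm $\|f^\ast\|_\mu$, and $\mu\in\mathcal{M}(K)$.
\end{proposition}

\begin{proof}
For $r<1$, the map $f\mapsto f(re^{2\pi ix})$ is bounded from $H^2_\Lambda$ to $L^2(\mu)$. If all boundary functions exist, then $f\mapsto f^\ast$ is bounded by the uniform boundedness principle. It takes $z^\lambda$ to $e_\lambda$, so $\{e_\lambda\}$ is Bessel. Conversely, if $\{e_\lambda\}$ is Bessel, then $\sum c_\lambda r^\lambda e_\lambda\to\sum c_\lambda e_\lambda$ in $L^2(\mu)$ for all $(c_\lambda)\in\ell^2$. This proves the first two assertions. For the last, $\sum\overline{z}^\lambda g_\lambda$ has the Taylor coefficients of $K_z$ as its coefficients with respect to $\{e_\lambda\}$, so it equals $K_z^\ast$. Hence $\langle f^\ast,K_z^\ast\rangle_\mu=f(z)$ for $f\in H^2_\Lambda$.
\end{proof}

The next estimate is well known; compare \cite{DHSW11,Shi20}. It shows that if $\Lambda$ has positive upper Beurling density, then every representing measure is absolutely continuous with bounded density.

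\begin{lemma}\label{L:arc}
If $\{e_\lambda\}_{\lambda\in\Lambda}$ is Bessel in $L^2(\mu)$ with bound $B$, then $\mu(J)\leq2B/\varphi(N)$ for every arc $J$ of length at most $1/(4N)$.
\end{lemma}

\begin{proof}
Let $x_0$ be the center of $J$, and let $I$ attain the maximum defining $\varphi(N)$. The function $f(x)=\sum_{\lambda\in\Lambda\cap I}e_\lambda(x-x_0)$ satisfies $|f|\geq\varphi(N)\cos(\pi/4)$ on $J$, while $\|f\|_\mu^2\leq B\varphi(N)$.
\end{proof}

Our goal in this section is the following theorem. Its hypothesis holds if $\varphi(N)=O(N/(\log N)^a)$ with $a>1$. It also holds for every finite union of sequences whose gaps tend to infinity, however slowly.

\begin{theorem}\label{T:yes}
Suppose that $\Lambda\subset\N_0$ is infinite and
\begin{equation}\label{E:hyp}
\liminf_{N\to\infty}\frac{\varphi_\infty(N)\,\log N\,(\log\log N)^5}{N}=0.
\end{equation}
Then for each $0<\varepsilon<1$ there are a continuous singular probability measure $\mu$ and a set $\Gamma$, with $\Lambda\subset\Gamma\subset\N_0$, such that $\{e_\gamma\}_{\gamma\in\Gamma}$ is a Riesz basis of $L^2(\mu)$ with bounds $1-\varepsilon$ and $1+\varepsilon$. In particular, $\mu$ represents $H^2_\Lambda$ with these bounds.
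\end{theorem}

\subsection{Random Signs}

We need bounded functions that are not small but are almost invisible on $H^2_\Lambda$. They come from an estimate of restricted isometry type, in the tradition of \cite{CT06,RV08}. We use the following theorem of Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann. Throughout, the $\epsilon_i$ are independent symmetric random signs.

\begin{thmalpha}[{\cite[Theorem 1]{GMPT08}}]\label{T:GMPT}
Let $E$ be a real Banach space, and suppose that for some $\kappa\geq1$
\begin{equation}\label{E:convex}
\|x\|_E^2+\kappa^{-2}\|y\|_E^2\leq\tfrac12\left(\|x+y\|_E^2+\|x-y\|_E^2\right)\qquad(x,y\in E).
\end{equation}
If $M\geq2$ and $X_1,\ldots,X_M\in E^\ast$, then
$$\E\sup_{\|x\|_E\leq1}\Big|\sum_i\epsilon_iX_i(x)^2\Big|\leq C\kappa^4T_2(E^\ast)\sqrt{\log M}\,\max_i\|X_i\|_{E^\ast}\sup_{\|x\|_E\leq1}\Big(\sum_iX_i(x)^2\Big)^{1/2},$$
where $C$ is absolute and $T_2(E^\ast)$ is the Gaussian type $2$ constant of $E^\ast$.
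\end{thmalpha}

We also use two facts from \cite{BCL94}. The complex space $\ell^p$, $1<p\leq2$, satisfies \eqref{E:convex} with $\kappa^2=1/(p-1)$. And \eqref{E:convex} implies that $\frac12(\|x+y\|^2+\|x-y\|^2)\leq\|x\|^2+\kappa^2\|y\|^2$ in $E^\ast$, so that $T_2(E^\ast)\leq\kappa$. The choice of norm in the next proof follows \cite{GMPT08}.

\begin{lemma}\label{L:signs}
Let $1\leq k\leq N$, and let $\mathcal{F}$ be a family of polynomials of norm one, each having at most $k$ frequencies, which lie in some interval of length $N$. If $M\geq2$ and $x_1,\ldots,x_M\in\T$, then with $q=2+\log(N/k)$,
$$\E\sup_{f\in\mathcal{F}}\Big|\sum_i\epsilon_i|f(x_i)|^2\Big|\leq Cq^{5/2}\sqrt{k\log M}\,\sup_{f\in\mathcal{F}}\Big(\sum_i|f(x_i)|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Multiplying by exponentials, we may assume that all the spectra lie in $[0,N)$. Let $\sigma$ be the supremum on the right, which we may assume is positive, and let $1/p+1/q=1$. Let $E$ be the space of polynomials with spectrum in $[0,N)$, regarded as a real space, with
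$$\|f\|_E^2=k^{1-2/p}\|\widehat f\|_{\ell^p}^2+\sigma^{-2}\sum_i|f(x_i)|^2.$$
Both summands satisfy \eqref{E:convex} with $\kappa^2=q-1$, so $E$ does too. By H\"older's inequality, $\|f\|_E^2\leq2$ for $f\in\mathcal{F}$, and for every $f\in E$
$$|f(x)|\leq N^{1/q}\|\widehat f\|_{\ell^p}\leq(N/k)^{1/q}\sqrt{k}\,\|f\|_E\leq e\sqrt{k}\,\|f\|_E.$$
On the unit ball of $E$ we have $\sum_i|f(x_i)|^2\leq\sigma^2$. Now apply Theorem \ref{T:GMPT} to the functionals $\operatorname{Re}f(x_i)$ and then to $\operatorname{Im}f(x_i)$.
\end{proof}

To pass from intervals to infinite spectra we use the Fej\'er kernel $\Phi_N$. Its Fourier coefficient $\widehat\Phi_N(n-n')=(1-|n-n'|/N)_+$ is $1/N$ times the number of intervals of length $N$ that contain both $n$ and $n'$. Therefore, for every real measure $\sigma$ and every polynomial $f$,
\begin{equation}\label{E:fejer}
\int|f|^2\,(\sigma\ast\Phi_N)\,dm=\frac1N\sum_{|I|=N}\int|P_If|^2\,d\sigma,\qquad\|f\|^2=\frac1N\sum_{|I|=N}\|P_If\|^2.
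\end{equation}

\begin{lemma}\label{L:invisible}
Assume \eqref{E:hyp}, and let $L\in\N$ and $\tau>0$. There are a real polynomial $u$ with spectrum in $L\Z$ and a set $\Lambda'\subset\Lambda$, with $\Lambda\setminus\Lambda'$ finite, such that
$$|u|\leq1,\qquad\|u\|^2\geq\tfrac12,\qquad\|P_{\Lambda'}\,e_ju\,P_{\Lambda'}\|\leq\tau\quad\text{for all }j\in\Z.$$
\end{lemma}

\begin{proof}
Let $N$ be a large member of a sequence along which the ratio in \eqref{E:hyp} tends to zero. Put $k=2L\varphi_\infty(N)$ and $\eta=k/N\leq1$. A polynomial of norm one with spectrum in an interval of length $N$ satisfies $\sum_{i=1}^N|f(i/N)|^2=N$. By Lemma \ref{L:signs}, there are signs for which $\sigma=N^{-1}\sum_{i=1}^N\epsilon_i\delta_{i/N}$ satisfies
\begin{equation}\label{E:small}
\Big|\int|f|^2\,d\sigma\Big|\leq C\big(\eta\,(2+\log(1/\eta))^5\log N\big)^{1/2}\|f\|^2
\end{equation}
whenever $f$ has at most $k$ frequencies, all in an interval of length $N$. The factor on the right tends to zero along our sequence. This is clear when $\eta\leq(\log N)^{-2}$, and otherwise it follows from \eqref{E:hyp}, because then $\log(1/\eta)\leq2\log\log N$. Fix $N$ so that the factor is at most $\tau$.

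Let $u_0=\sigma\ast\Phi_N$. Since $\Phi_N\geq0$ and $N^{-1}\sum_i\Phi_N(x-i/N)=1$, we have $|u_0|\leq1$. The sequence $\widehat\sigma$ has period $N$, and $\sum_{n=0}^{N-1}|\widehat\sigma(n)|^2=1$. Hence
$$\|u_0\|^2=\sum_{n=0}^{N-1}\big((1-n/N)^2+(n/N)^2\big)|\widehat\sigma(n)|^2\geq\tfrac12.$$
Suppose that $A,A'\subset\Z$ each have at most $k/2$ points in every interval of length $N$. By \eqref{E:fejer} and \eqref{E:small}, the self-adjoint operator $P_{A\cup A'}u_0P_{A\cup A'}$ has norm at most $\tau$, so $\|P_Au_0P_{A'}\|\leq\tau$.

Put $u(x)=u_0(Lx)$. Remove a finite set from $\Lambda$ so that the remainder $\Lambda'$ has at most $\varphi_\infty(N)$ points in every interval of length $N$. Then for each $r\in\Z$, the set $A_r=\{n:Ln+r\in\Lambda'\}$ has at most $k/2$ points in every such interval. The operator $P_{\Lambda'}e_juP_{\Lambda'}$ has the same norm as $P_{\Lambda'-j}uP_{\Lambda'}$. Splitting the frequencies into residue classes modulo $L$ identifies the latter with the direct sum of the operators $P_{A_{r+j}}u_0P_{A_r}$, $0\leq r<L$.
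\end{proof}

\subsection{Completion to a Riesz Basis}

By a \emph{pair} we mean $(\Gamma,w)$, where $\Lambda\subset\Gamma\subset\N_0$, the set $\Gamma\setminus\Lambda$ is finite, and $w$ is a strictly positive polynomial with $\int w\,dm=1$. Its \emph{defect} is the self-adjoint operator
$$G=P_\Gamma(w-1)P_\Gamma.$$
Thus $\|G\|\leq\varepsilon$ exactly when $\{e_\gamma\}_{\gamma\in\Gamma}$ has Riesz bounds $1\pm\varepsilon$ in $L^2(w\,dm)$. We write $x\otimes y$ for the operator $f\mapsto\langle f,y\rangle x$.

The next lemma adds frequencies that correlate with a given function $h$. Apart from an explicit term of low rank and a negligible error, the defect changes only on a finite block of arbitrarily high frequencies. Successive changes will therefore not add up.

\begin{lemma}\label{L:step}
Assume \eqref{E:hyp}. Let $(\Gamma,w)$ be a pair with defect $G$, where $\|G\|\leq1$. Let $h$ be a polynomial with $\int|h|^2w\,dm=1$, and put $y=P_\Gamma(wh)$. Let $0<\delta\leq1/(4\|h\|_\infty)$, $M\in\N$ and $\tau>0$. Then there are a pair $(\Gamma',w')$, with $\Gamma'\supset\Gamma$ and defect $G'$, and a polynomial $v$ with spectrum in $\Gamma'\setminus\Gamma$ and $\frac12\leq\|v\|^2\leq1$, such that:
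\begin{enumerate}
\item[(i)] $\widehat{w'}(n)=\widehat w(n)$ for $|n|\leq M$, and $\int|h|^2w'\,dm=1$;
\item[(ii)] $y':=P_{\Gamma'}(w'h)=y+\delta v$;
\item[(iii)] $G'-G=y'\otimes y'-y\otimes y+X+Y$, where $\|Y\|\leq\tau$, $\|X\|\leq9\delta\|h\|_\infty$, and $X=P_IXP_I$ for some interval $I\subset(M,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M\geq\deg w+2\deg h$ and $\tau\leq\delta$. Let $L=2M+1$. Take $u$ and $\Lambda'$ from Lemma \ref{L:invisible}, with $\tau$ replaced by $\tau/(2\delta\|\widehat{wh}\|_{\ell^1})$. We may assume that $\Lambda'\subset(M,\infty)$. Let $R=\deg u$. By \eqref{E:hyp}, $\Gamma$ has asymptotic density zero, so there is an integer $D>R+2M$ such that $\Gamma$ misses the interval
$$I_0=[D-R-2M,\,D+R+2M].$$
Define
$$F=D+(L\Z\cap[-R,R]),\qquad\Gamma'=\Gamma\cup F,\qquad v=e_Du,\qquad w'=w\big(1+\delta\overline hv+\delta h\overline v\big).$$
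Then $w'\geq w/2>0$, and the spectrum of $w'-w$ misses $[-M,M]$. So $(\Gamma',w')$ is a pair and (i) holds.

If $p$ is a polynomial of degree at most $2M$, then
\begin{equation}\label{E:proj}
P_{\Gamma'}(pv)=\widehat p(0)\,v,\qquad P_{\Gamma'}(p\overline v)=0.
\end{equation}
Indeed, the spectrum of $pv$ lies in $I_0$, and since $2M<L$, only the constant term of $p$ produces frequencies congruent to $D$ modulo $L$. The spectrum of $p\overline v$ is negative. Applying \eqref{E:proj} to $w'h=wh+\delta w|h|^2v+\delta wh^2\overline v$ gives (ii).

For (iii), consider the self-adjoint operator
$$Z=G'-G-(y'\otimes y'-y\otimes y)=G'-G-\delta(v\otimes y+y\otimes v)-\delta^2v\otimes v.$$
Each point of $F$ is at distance greater than $M$ from all other points of $\Gamma'$, so $P_{\Gamma'}(w-1)P_{\Gamma'}=G$. Consequently
$$G'-G=P_{\Gamma'}(w'-w)P_{\Gamma'},$$
and $\int|f|^2w\,dm\leq2\|f\|^2$ for $f$ with spectrum in $\Gamma'$. Since $|w'-w|\leq2\delta\|h\|_\infty w$, it follows that $\|G'-G\|\leq4\delta\|h\|_\infty$. The Cauchy--Schwarz inequality in $L^2(w\,dm)$ gives $\|y\|\leq\sqrt2$. As $\|h\|_\infty\geq1$, we conclude that $\|Z\|\leq8\delta\|h\|_\infty$.

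We claim that $Ze_n=0$ for $n\leq M$. This is clear if $n\notin\Gamma$. If $n\in\Gamma$, then $\langle e_n,v\rangle=0$, and \eqref{E:proj} gives
$$(G'-G)e_n=\delta P_{\Gamma'}\big(w\overline he_nv+whe_n\overline v\big)=\delta\langle e_n,wh\rangle v=\delta(v\otimes y)e_n.$$
This proves the claim. Since $Z$ is self-adjoint, its matrix is supported on $(M,\infty)\times(M,\infty)$.

Let $Y=P_{\Lambda'}ZP_{\Lambda'}$. Since $P_{\Lambda'}v=0$, the operator $Y$ is the sum of $\delta P_{\Lambda'}w\overline he_DuP_{\Lambda'}$ and its adjoint. Expanding $w\overline h$ in exponentials, we get $\|Y\|\leq\tau$ from the choice of $u$. Finally, let $X=Z-Y$, so that $\|X\|\leq9\delta\|h\|_\infty$. The matrix of $Z$ is banded and is supported on $\Gamma'\times\Gamma'$, and $\Gamma'\setminus\Lambda'$ is finite. Hence $X$ has finitely many nonzero entries, and their indices exceed $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:yes}]
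Let $\theta=\varepsilon/4$, and let $g_1,g_2,\ldots$ be a list of exponentials in which each $e_n$, $n\in\Z$, occurs infinitely often. We start with the pair $(\Lambda,1)$, whose defect is zero, and proceed in rounds.

Let $(\Gamma,w)$ be the pair at the start of round $j$. If the frequency of $g_j$ is in $\Gamma$, the round is skipped. Otherwise let $\rho>0$ be the distance in $L^2(w\,dm)$ from $g_j$ to the closed span of $\{e_\gamma\}_{\gamma\in\Gamma}$. Choose a polynomial $p$ with spectrum in $\Gamma$, and put
$$\beta^2=\int|g_j-p|^2w\,dm,\qquad h=(g_j-p)/\beta,\qquad y_j=P_\Gamma(wh).$$
As $p$ approaches the orthogonal projection of $g_j$ onto that span, $\beta\to\rho$ and $y_j\to0$. We may therefore arrange that
$$\beta^2\leq(1+\theta/8)\rho^2,\qquad\|y_j\|\leq2^{-j-1}\theta.$$
Let $\delta=\theta/(9\|h\|_\infty)$, and apply Lemma \ref{L:step} repeatedly with this $h$ and this $\delta$. The resulting polynomials $v$ have disjoint spectra. The round ends as soon as the sum $b_j$ of the vectors $\delta v$ satisfies $\|b_j\|^2\geq\theta/2$. This takes finitely many steps, and then $\|b_j\|^2\leq\theta/2+\delta^2\leq\theta$.

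Over the whole construction we choose the numbers $\tau$ to have sum at most $\theta$. We choose each $M$ larger than all earlier values of $M$ and all points of the earlier intervals $I$. One more lower bound on $M$ is imposed below.

\emph{The Riesz bounds.} By (ii) and (iii), after any number of steps the defect is
$$G=\sum X+\sum Y+\sum_jb_j\otimes b_j+\sum_j(y_j\otimes b_j+b_j\otimes y_j),$$
where for an unfinished round $b_j$ denotes the partial sum. The operators $X$ act on disjoint intervals of frequencies and have norm at most $\theta$. The vectors $b_j$ are mutually orthogonal. Hence each of the four sums has norm at most $\theta$, and $\|G\|\leq\varepsilon$. In particular, Lemma \ref{L:step} is applicable at every step.

There are infinitely many steps, since negative frequencies never enter $\Gamma$. By (i), each Fourier coefficient of the weights is eventually constant, so the measures $w\,dm$ converge weak-$\ast$ to a probability measure $\mu$. Let $\Gamma_\infty$ be the union of the sets $\Gamma$. For polynomials $f$ with spectrum in $\Gamma_\infty$, passing to the limit gives
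$$(1-\varepsilon)\|f\|^2\leq\|f\|_\mu^2\leq(1+\varepsilon)\|f\|^2.$$

\emph{Completeness.} Let $(\Gamma',w')$ be the pair at the end of round $j$, and let $y'=P_{\Gamma'}(w'h)=y_j+b_j$. Since $y_j\perp b_j$, we have $\|y'\|^2\geq\theta/2$. Therefore
$$\int\big|h-\tfrac12y'\big|^2w'\,dm=1-\|y'\|^2+\tfrac14\int|y'|^2w'\,dm\leq1-\tfrac12\|y'\|^2\leq1-\theta/4.$$
The polynomial $p'=p+\beta y'/2$ has spectrum in $\Gamma'$ and satisfies
$$\int|g_j-p'|^2w'\,dm\leq(1-\theta/4)\beta^2\leq(1-\theta/8)\rho^2.$$
We require all later values of $M$ to exceed the degree of $|g_j-p'|^2$. The integral on the left is then the same for all later weights and for $\mu$. Thus the value of $\rho^2$ is multiplied by at most $1-\theta/8$ from one round devoted to $e_n$ to the next. It follows that every $e_n$ lies in the closed span of $\{e_\gamma\}_{\gamma\in\Gamma_\infty}$ in $L^2(\mu)$, so this system is a Riesz basis.

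\emph{Singularity.} If $\mu$ were not singular, there would be a Borel set $S$ with $\mu(S)>0$ such that $\mu|_S$ has a bounded density $\omega$. Testing the Riesz basis on $\chi_Se_{-t}$ would give
$$(1-\varepsilon)\mu(S)\leq\sum_{\gamma\in\Gamma_\infty}|\widehat\omega(\gamma+t)|^2\leq\sum_{n\geq t}|\widehat\omega(n)|^2,$$
which is false for large $t$. Finally, $\mu$ has no atoms by Lemma \ref{L:arc}, and it represents $H^2_\Lambda$ by Proposition \ref{P:dict}.
\end{proof}

\begin{remark}
The enlargement of $\Lambda$ cannot be omitted. Let $\Gamma_4$ be the set of integers with digits $0$ and $1$ in base four, and let $\Lambda=\Gamma_4\setminus\{0\}$. Every finite subset of $\Gamma_4$ has a translate in $\Lambda$. So whenever $\Lambda$ gives a Riesz sequence in $L^2(\mu)$, so does $\Gamma_4$, and the former is incomplete. We have not tried to optimize the power of $\log\log N$ in \eqref{E:hyp}; see \cite{BIK26} for recent improvements of restricted isometry estimates.
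\end{remark}

\section{Lacunary Spaces That Have No Singular Boundary}

In view of Lemma \ref{L:arc} and Theorem \ref{T:yes}, one might expect the logarithm in \eqref{E:hyp} to come from the method, and density zero to be the true condition. We now show that a power of the logarithm is necessary. Throughout this section we fix
$$0<a<\frac1{\log2}-1,\qquad\psi(N)=\frac{N}{(1+\log N)^a},$$
and we allow constants to depend on $a$. The function $\psi$ increases to infinity on $[1,\infty)$.

\begin{theorem}\label{T:no}
There is a set $\Lambda\subset\N_0$, with $\varphi(N)\leq\lceil\psi(N)\rceil$ for all $N$, such that the following hold for every measure $\mu$.
\begin{enumerate}
\item[(i)] If $\{e_\lambda\}_{\lambda\in\Lambda}$ is Bessel in $L^2(\mu)$ with bound $B$, then $d\mu=w\,dm$, where
$$m\{w>t\}\leq C\exp\big(-c\,(t/B)^{1/a}\big)\qquad(t>0).$$
\item[(ii)] If for every $f\in H^2_\Lambda$ the functions $f(re^{2\pi ix})$ converge in $\mu$-measure as $r\to1^-$, then $\mu$ is absolutely continuous.
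\end{enumerate}
\end{theorem}

The set is easy to describe. Call a nonempty finite set $F\subset\N_0$ \emph{sparse} if $|F\cap I|\leq\lceil\psi(|I|)\rceil$ for every interval $I$. List the sparse sets as $F_1,F_2,\ldots$, and place translates of them in $\N_0$ from left to right. Before the $j$th translate, leave a gap whose length $G_j$ satisfies $\psi(G_j)\geq|F_1|+\cdots+|F_j|$. Let $\Lambda$ be the union of these blocks. An interval that meets several blocks, the last being the $j$th, has length at least $G_j$. It follows that $\varphi(N)\leq\lceil\psi(N)\rceil$ for all $N$.

\begin{lemma}\label{L:split}
Suppose that $\{e_\lambda\}_{\lambda\in\Lambda}$ is Bessel in $L^2(\mu)$ with bound $B$. Let $T\geq1$, and let $A\subset\N_0$ be a finite set with $|A\cap I|\leq T\psi(|I|)$ for all intervals $I$. Then
$$\sum_{n\in A}|\langle e_n,g\rangle_\mu|^2\leq2TB\|g\|_\mu^2\qquad(g\in L^2(\mu)).$$
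\end{lemma}

\begin{proof}
Translating the frequencies does not change a Bessel bound, so every sparse set has Bessel bound $B$. Taking every $\lceil T\rceil$th element of $A$, in increasing order, splits $A$ into at most $\lceil T\rceil\leq2T$ sparse sets.
\end{proof}

The main step is to find, inside any set of positive measure, a finite configuration whose Fourier transform has a fixed part of its energy on a nearly sparse set. For the Walsh system, a related obstruction at a single scale goes back to Bourgain: every dense set contains a coset of a subgroup of logarithmic size (see the appendix of \cite{GMPT08}). On the circle we replace the subgroup by a Hilbert cube, found by the usual repeated intersections. Its Fourier transform is controlled by an entropy estimate, which must hold at all scales at once. Other failures of the uncertainty principle for spectra of density zero, on the line, are constructed in \cite{NO18,AO17}.

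\begin{lemma}\label{L:cube}
There are constants $C_0\geq e$ and $C_1\geq1$ with the following property. Let $S\subset\T$ be a Borel set of measure $\delta>0$, let $\ell=\log(C_0/\delta)$, and let $N\in\N$. Then there are a nonempty finite set $V\subset S$ and a set $A\subset\Z\cap[0,N)$ such that
\begin{enumerate}
\item[(a)] $|x-x'|_\T\geq|V|/N$ for distinct $x,x'\in V$;
\item[(b)] $|A\cap I|\leq C_1\ell^a\psi(|I|)$ for every interval $I$;
\item[(c)] $\sum_{n\in A}\big|\sum_{x\in V}e_n(x)\big|^2\geq N|V|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R(x)=1+\cos2\pi x$. The Fourier series
$$\log R(x)=-\log2+2\sum_{k\geq1}\frac{(-1)^{k+1}}{k}\cos2\pi kx$$
shows that $\int R\log R\,dm=1-\log2$. Hence the function $s\mapsto2^{as}\int R^{1-s}\,dm$ equals $1$ at $s=0$, and its derivative there is $a\log2-(1-\log2)<0$. We can therefore fix $s\in(0,1)$ and a polynomial $Q\geq R^{1-s}$ such that
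$$\vartheta:=2^{as}\int Q\,dm<1.$$
Let $H\geq1$ be an integer bounding the degree of $Q$. Put
$$C_0=4(2H+1),\qquad\rho_j=e^{-2^j\ell},\qquad N_j=\rho_j^{-2}\qquad(j\geq1).$$
Note that $(2H+1)^j\rho_j\leq(\delta/4)^{2^j}<1$.

\emph{The cube.} We choose $h_1,h_2,\ldots\in\T$ so that the sets $S_0=S$ and $S_j=S_{j-1}\cap(S_{j-1}-h_j)$ satisfy $m(S_j)\geq\delta_j:=2(\delta/2)^{2^j}$, and so that
\begin{equation}\label{E:dioph}
|k_1h_1+\cdots+k_jh_j|_\T\geq\rho_j\qquad\text{for all nonzero }k\in\{-H,\ldots,H\}^j.
\end{equation}
Suppose that $h_1,\ldots,h_{j-1}$ have been chosen. The function $h\mapsto m(S_{j-1}\cap(S_{j-1}-h))$ is at most $1$ and has mean at least $\delta_{j-1}^2=2\delta_j$. It is therefore at least $\delta_j$ on a set of measure at least $\delta_j$. The conditions in \eqref{E:dioph} with $k_j=0$ hold already. The others exclude a set of values of $h_j$ of measure at most $2\rho_j(2H+1)^j<\delta_j$. So a suitable $h_j$ exists.

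By \eqref{E:dioph} and summation of a geometric series, $|\sum_{n\in I}e_n(k_1h_1+\cdots+k_jh_j)|\leq1/(2\rho_j)$ for every interval $I$ and every $k$ as above. Let $\Psi\geq0$ be a polynomial on $\T^j$ of degree at most $H$ in each variable. Its Fourier coefficients are bounded by $\int\Psi$, and $(2H+1)^j/(2\rho_j)\leq N_j/2$. Hence
\begin{equation}\label{E:equi}
\frac{|I|}2\int_{\T^j}\Psi\leq\sum_{n\in I}\Psi(nh_1,\ldots,nh_j)\leq\frac{3|I|}2\int_{\T^j}\Psi\qquad\text{if }|I|\geq N_j.
\end{equation}

Since $\psi$ increases, it suffices to check (b) for $I\subset[0,N)$. If $|I|<N_1$, then $1+\log|I|\leq5\ell$, and (b) holds for every $A$ once $C_1\geq5^a$. So if $N<N_1$, we may take for $V$ a single point of $S$, and for $A$ all of $\Z\cap[0,N)$.

Otherwise let $N_d\leq N<N_{d+1}$, choose $x_0\in S_d$, and put
$$V=\Big\{x_0+\sum_{i=1}^d\omega_ih_i~\Big|~\omega\in\{0,1\}^d\Big\}\subset S.$$
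By \eqref{E:dioph}, $V$ has $2^d$ points, and they are separated by at least $\rho_d\geq2^d\rho_d^2\geq|V|/N$. This is (a). Writing $R_j(n)=\prod_{i\leq j}R(nh_i)$, we have
$$\Big|\sum_{x\in V}e_n(x)\Big|^2=|V|\,R_d(n).$$

\emph{The frequencies.} Fix $c\in(0,1)$ with $\frac32c^s\sum_{j\geq1}\vartheta^j\leq\frac14$, and let
$$A=\{n\in\Z\cap[0,N)~|~R_j(n)\geq c\,2^{aj}\text{ for }1\leq j\leq d\}.$$
If $R_j(n)<c\,2^{aj}$, then $R_j(n)\leq(c\,2^{aj})^sR_j(n)^{1-s}$. Therefore, by \eqref{E:equi},
$$\sum_{\substack{0\leq n<N\\n\notin A}}R_d(n)\leq\sum_{j=1}^d(c\,2^{aj})^s\sum_{0\leq n<N}\ \prod_{i\leq j}Q(nh_i)\prod_{j<i\leq d}R(nh_i)\leq\frac{3N}2c^s\sum_{j=1}^d\vartheta^j\leq\frac N4.$$
Since \eqref{E:equi} also gives $\sum_{0\leq n<N}R_d(n)\geq N/2$, we obtain (c).

It remains to check (b) when $N_j\leq|I|<N_{j+1}$ with $1\leq j\leq d$. In that case $1+\log|I|\leq5\cdot2^j\ell$, and \eqref{E:equi} yields
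$$|A\cap I|\leq\frac{1}{c\,2^{aj}}\sum_{n\in I}R_j(n)\leq\frac{3|I|}{2c\,2^{aj}}\leq\frac{3}{2c}(5\ell)^a\psi(|I|).\qedhere$$
\end{proof}

For the second part of Theorem \ref{T:no} we need the factorization theorem of Nikishin and Maurey.

\begin{thmalpha}[\cite{Nik70,Mau74}]\label{T:NM}
Let $\mu$ be a finite measure, and let $T$ be a linear map from a Hilbert space into the $\mu$-measurable functions that is continuous for convergence in measure. Then there is a measurable function $g>0$ such that $f\mapsto g\,Tf$ is bounded into $L^2(\mu)$.
\end{thmalpha}

\begin{proof}[Proof of Theorem \ref{T:no}]
(i) Fix $N\in\N$ and $t>0$. Let $J_x$ be the open arc with center $x$ and length $1/(20N)$, and put $w_N(x)=20N\mu(J_x)$. Suppose that $S=\{w_N>t\}$ has measure $\delta>0$, and take $\ell$, $V$ and $A$ from Lemma \ref{L:cube}. By (a), the arcs $J_x$, $x\in V$, are disjoint. Thus
$$g=\sum_{x\in V}\frac{\chi_{J_x}}{\mu(J_x)}\qquad\text{satisfies}\qquad\|g\|_\mu^2\leq\frac{20N|V|}{t}.$$
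Expanding $e_n$ in its Taylor series on each arc, we get
\begin{equation}\label{E:taylor}
\langle e_n,g\rangle_\mu=\sum_{x\in V}e_n(x)+\sum_{k\geq1}\frac{(2\pi in)^k}{k!}\sum_{x\in V}\beta_{x,k}\,e_n(x).
\end{equation}
Here $\beta_{x,k}$ is the $\mu$-average of $(y-x)^k$ over $y\in J_x$, so $|\beta_{x,k}|\leq(40N)^{-k}$.

The Gram matrix of the vectors $(e_n(x))_{0\leq n<N}$, $x\in V$, has diagonal entries $N$. By (a), its other entries have modulus at most $N/(2|V|)$, so its norm is at most $2N$. Hence the sum over $k\geq1$ in \eqref{E:taylor}, as a function of $n\in[0,N)$, has $\ell^2$ norm at most
$$(e^{\pi/20}-1)\sqrt{2N|V|}<\tfrac14\sqrt{N|V|}.$$
By (c), the first term has norm at least $\frac12\sqrt{N|V|}$ in $\ell^2(A)$. Combining these estimates with (b) and Lemma \ref{L:split}, we find that
$$\frac{N|V|}{16}\leq\sum_{n\in A}|\langle e_n,g\rangle_\mu|^2\leq2C_1\ell^aB\cdot\frac{20N|V|}{t}.$$
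So $t\leq640\,C_1B\ell^a$, which means that
$$m\{w_N>t\}\leq C_0\exp\Big(-\big(t/(640\,C_1B)\big)^{1/a}\Big).$$
This bound does not depend on $N$, so the functions $w_N$ are bounded in $L^2(m)$. Since $w_N\,dm\to\mu$ weak-$\ast$, the measure $\mu$ has a density $w\in L^2(m)$. Then $w_N\to w$ almost everywhere, and the bound passes to $w$ by Fatou's lemma.

(ii) Let $Tf$ be the limit in measure of $f(re^{2\pi ix})$. By the Banach--Steinhaus theorem for maps from a Banach space into a topological vector space, $T$ is continuous for convergence in measure. Take $g$ from Theorem \ref{T:NM}; we may assume that $g\leq1$. Since $T(z^\lambda)=e_\lambda$, the system $\{e_\lambda\}_{\lambda\in\Lambda}$ is Bessel for the measure $g^2\,d\mu$. This measure is absolutely continuous by (i), and hence so is $\mu$.
\end{proof}

Two features of the example deserve mention. First, the gaps $G_j$ can be made as long as we like, so $|\Lambda\cap[0,N)|$ can tend to infinity arbitrarily slowly. Second, the exponent $1/a$ in (i) is best possible. Indeed, \eqref{E:fejer} with $\sigma=\delta_0$ gives $\int|f|^2\Phi_N\,dm\leq\varphi(N)\|f\|^2$ for polynomials with spectrum in $\Lambda$. The integral of $|f|^2$ over $\{|x|_\T\leq1/(2N)\}$ is therefore at most $C(\log N)^{-a}\|f\|^2$. Summing over $N=2^{2^k}$ shows that $\{e_\lambda\}$ is Bessel for the weight $(\log(1/|x|_\T))^b$ whenever $0<b<a$.

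Let $a_c$ be the infimum of the exponents $a$ for which $\varphi(N)=O(N/(\log N)^a)$ guarantees a singular representing measure. Theorems \ref{T:yes} and \ref{T:no} show that
$$\frac1{\log2}-1\leq a_c\leq1.$$
We do not know the value of $a_c$.

\section{The Dimension of a Representing Measure}

Once a singular boundary exists, the next question is how small it can be. On the scale of dimensions the logarithms of the preceding sections disappear, and there is an exact answer for every $\Lambda$. Put
$$s_-=\liminf_{N\to\infty}\frac{\log\varphi(N)}{\log N},\qquad s_+=\limsup_{N\to\infty}\frac{\log\varphi(N)}{\log N}.$$
The number $s_+$ is the upper Beurling dimension of $\Lambda$. Part (i) below is a version of the bounds in \cite{DHSW11,Lev18,Shi20}; the new assertion is the converse (ii). The standard facts about dimensions that we use can be found in \cite{Fal14}.

\begin{theorem}\label{T:dim}
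Let $\Lambda\subset\N_0$ be any infinite set.
\begin{enumerate}
\item[(i)] If $\mu$ represents $H^2_\Lambda$, then every Borel set of positive $\mu$-measure has Hausdorff dimension at least $s_-$ and packing dimension at least $s_+$.
\item[(ii)] For each $0<\varepsilon<1$, there is a probability measure that represents $H^2_\Lambda$ with bounds $1-\varepsilon$ and $1+\varepsilon$ and is carried by a Borel set of Hausdorff dimension $s_-$ and packing dimension $s_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The bound for the Hausdorff dimension follows from Lemma \ref{L:arc} and the mass distribution principle. The same lemma shows that covering a set of positive outer measure by arcs of length $1/(4N)$ takes at least a constant times $\varphi(N)$ arcs. Such a set therefore has upper box dimension at least $s_+$. Every countable cover of a set of positive measure contains such a set, and this gives the bound for the packing dimension.

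(ii) For a real measure $\sigma$, let $\|\sigma\|_{(N)}$ be the supremum of $|\int|f|^2\,d\sigma|$ over the polynomials $f$ of norm one with spectrum in $\Lambda\cap I$ for some interval $I$ of length $N$. By \eqref{E:fejer},
\begin{equation}\label{E:contract}
\|\sigma\ast\Phi_N\|_{(N')}\leq\|\sigma\|_{(N)}\qquad\text{for all }N,N'.
\end{equation}

We construct the measure from a branching random walk. Let $T\geq2$ be a large constant. Put $M_0=1$, and for $j\geq1$ let $M_j$ be the least power of two that is at least $Tj^{10}\varphi(2^j)$. Then $M_{j-1}$ divides $M_j$. Generation $0$ consists of the point $0\in\T$. Each point of generation $j-1$ has $M_j/M_{j-1}$ children, which are displaced from it by independent random variables with density $\Phi_{2^{j-1}}$. Let $\nu_j$ give mass $1/M_j$ to each member of generation $j$, and put
$$D_j=\|\nu_j-m\|_{(2^j)}.$$
Each $D_j$ is a bounded random variable, and $D_0=0$.

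Given the earlier generations, the points of generation $j$ are independent, and the expectation of $\nu_j$ is $\nu_{j-1}\ast\Phi_{2^{j-1}}$. By \eqref{E:contract},
$$D_j\leq D_{j-1}+\|\nu_j-\nu_{j-1}\ast\Phi_{2^{j-1}}\|_{(2^j)}.$$
We apply the symmetrization inequality conditionally to the last term, and then use Lemma \ref{L:signs} with $N=2^j$, $k=\varphi(2^j)$ and $M=M_j$. Here $q\leq3j$ and $\log M_j\leq Cj\log T$, and the supremum of $\sum_i|f(x_i)|^2$ is at most $M_j(1+D_j)$. The result is
$$\E D_j\leq\E D_{j-1}+\eta_j\,\E(1+D_j)^{1/2}\leq\E D_{j-1}+\eta_j(1+\E D_j),\qquad\eta_j=\frac{C}{j^2}\sqrt{\frac{\log T}{T}}.$$
If $T$ is large enough, it follows that $1+\E D_j\leq\prod_{i\geq1}(1-\eta_i)^{-1}\leq1+\varepsilon/2$ for all $j$. By Fatou's lemma and Markov's inequality,
\begin{equation}\label{E:liminf}
\liminf_{j\to\infty}D_j\leq\varepsilon
\end{equation}
with probability at least $\frac12$.

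Give the set of infinite branches of the family tree its uniform probability measure. Since $\Phi_N(x)\leq1/(4N|x|_\T^2)$, the $j$th displacement along a fixed branch exceeds $j^22^{-j}$ with probability at most $j^{-2}$. By Fubini's theorem and the Borel--Cantelli lemma, it is almost surely true that along almost every branch this happens for only finitely many $j$. Fix a realization for which this statement and \eqref{E:liminf} both hold.

The positions along almost every branch then converge. Let $\mu$ be the distribution of the limit. By dominated convergence, $\nu_j\to\mu$ weak-$\ast$. If $f$ is a polynomial of norm one with spectrum in $\Lambda$, then $|\int|f|^2\,d\nu_j-1|\leq D_j$ for all large $j$. By \eqref{E:liminf} and Proposition \ref{P:dict}, $\mu$ represents $H^2_\Lambda$ with bounds $1\pm\varepsilon$.

Let $U_j$ be the set of points within distance $\sum_{i>j}i^22^{-i}\leq Cj^22^{-j}$ of generation $j$. Then $\mu$ is carried by the union of the compact sets $E_J=\bigcap_{j\geq J}U_j$, $J\geq1$. For each $j\geq J$, the set $E_J$ is covered by at most $CTj^{12}\varphi(2^j)$ arcs of length $2^{-j}$. Since $\varphi$ is monotone, $s_-$ and $s_+$ can be computed along the powers of two. Hence $E_J$ has lower box dimension at most $s_-$ and upper box dimension at most $s_+$. The union therefore has Hausdorff dimension at most $s_-$ and packing dimension at most $s_+$, and equality holds by (i).
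\end{proof}

For the set $\Gamma_3$ of the introduction, $s_-=s_+=\log2/\log3$. With its own norm, $H^2_{\Gamma_3}$ is represented only by Lebesgue measure \cite{HJW17}. Theorem \ref{T:dim} shows that after an arbitrarily small change of norm its kernel $K$ has a measure of dimension $\log2/\log3$ in $\mathcal{M}(K)$, and that no measure of smaller dimension represents this space.

\end{document}
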